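\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sH}{\mathscr H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\III}{I\hspace{-0.1cm}I\hspace{-0.1cm}I}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Gluing maps by a fixed point argument]{Prescribing the gluing map on the convex hull of a quasicircle: a fixed point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

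\begin{abstract}
Bonsante, Danciger, Maloni and Schlenker proved that, for each $K\in[-1,0)$, every quasisymmetric homeomorphism of the circle is the gluing map between the two convex surfaces of curvature $K$ in $\HH^3$ that span some quasicircle. We give a short proof. The gluing map differs from conformal welding by two uniformly quasisymmetric factors. Prescribing it is therefore a fixed point problem on a compact convex set of functions, and the Schauder--Tychonoff theorem applies. The required estimates are proved directly. No surface groups, earthquakes or realization theorems for compact manifolds are used. The same argument prescribes the gluing map of the third fundamental forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Convex surfaces in $\HH^3$ and their induced metrics}
By the work of Alexandrov and Pogorelov \cite{Al,Po}, a compact convex body in $\HH^3$ can be recovered from the metric on its boundary, and every metric of curvature at least $-1$ on the sphere occurs. The convex hull of a Jordan curve at infinity behaves differently. It is bounded by two copies of the hyperbolic plane, whatever the curve is, so the only intrinsic information left is the way these two planes are matched at infinity. Bonsante, Danciger, Maloni and Schlenker \cite{BDMS} showed that any quasisymmetric matching can be prescribed. We give a direct proof of their theorem.

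\subsection{Quasicircles and their convex hulls}
Let $\HH^2$ be the upper half-plane, with boundary $\RP^1\subset\CP^1=\partial\HH^3$. We write $\partial f$ for the boundary extension of a map $f$ defined on $\HH^2$. A map is \emph{normalized} if it, or its extension, fixes $0$, $1$ and $\infty$. An oriented Jordan curve is normalized if it passes through these points in this order. A \emph{quasicircle} is the image of $\RP^1$ under a quasiconformal homeomorphism of $\CP^1$. The set $\cT$ of normalized quasisymmetric homeomorphisms of $\RP^1$ is the universal Teichm\"uller space.

Let $C$ be a normalized Jordan curve, and let $\Omega^+_C$ and $\Omega^-_C$ be the domains on its positive and negative sides. Each carries its Poincar\'e metric. By the theorems of Riemann and Carath\'eodory there are unique normalized isometries $U^\pm_C\colon\HH^2\to\Omega^\pm_C$; the map $U^-_C$ is anticonformal. The \emph{conformal welding} of $C$ is
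\[
\varphi_C=(\partial U^-_C)^{-1}\circ\partial U^+_C .
\]
Similarly, let $S^\pm_{-1}(C)$ be the boundary component of the convex hull $\CH(C)$ that faces $\Omega^\pm_C$. There are unique normalized isometries $V^\pm_C\colon\HH^2\to S^\pm_{-1}(C)$, and $\partial V^\pm_C$ is a homeomorphism onto $C$ (Proposition~\ref{pr:bound}). The \emph{gluing map} is
\begin{equation}\label{eq:Phi}
\Phi_{C,-1}=(\partial V^-_C)^{-1}\circ\partial V^+_C .
\end{equation}

\begin{introthm}[\cite{BDMS}]\label{th:A}
For every $h\in\cT$ there is a normalized quasicircle $C$ with $\Phi_{C,-1}=h$.
\end{introthm}

\subsection{Gluing maps for $K$-surfaces}
For $K\in(-1,0)$, the curve $C$ spans one smooth convex surface $S^\pm_K(C)$ of constant curvature $K$ on each side of $\CH(C)$ \cite{RS}. Let $\HH^2_K$ be $\HH^2$ rescaled to have curvature $K$. Using the normalized isometries $V^\pm_C\colon\HH^2_K\to S^\pm_K(C)$ in \eqref{eq:Phi} defines a gluing map $\Phi_{C,K}$.

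\begin{introthm}[\cite{BDMS}]\label{th:B}
For every $K\in(-1,0)$ and $h\in\cT$ there is a normalized quasicircle $C$ with $\Phi_{C,K}=h$.
\end{introthm}

The third fundamental forms of these surfaces are complete metrics of constant curvature $K^*=K/(K+1)$. They define a gluing map $\Phi^*_{C,K}$ in the same way (Section~\ref{sec:III}).

\begin{introthm}[\cite{BDMS}]\label{th:C}
For every $K\in(-1,0)$ and $h\in\cT$ there is a normalized quasicircle $C$ with $\Phi^*_{C,K}=h$.
\end{introthm}

These are the three main results of \cite{BDMS}. That paper also proves anti-de Sitter analogues, which we do not treat.

\subsection{The argument}
Fix $K\in[-1,0)$ and put $a^\pm_C=(\partial V^\pm_C)^{-1}\circ\partial U^\pm_C$. Then
\begin{equation}\label{eq:factor}
\Phi_{C,K}=a^-_C\circ\varphi_C\circ(a^+_C)^{-1}.
\end{equation}
Every $w\in\cT$ is the welding of a quasicircle $C_w$. So $\Phi_{C_w,K}=h$ exactly when $w$ is a fixed point of
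\[
w\longmapsto (a^-_{C_w})^{-1}\circ h\circ a^+_{C_w}.
\]
The maps $a^\pm_C$ are quasisymmetric with a constant independent of $C$. Hence the image of this map lies in the set $\cT_M$ of normalized $M$-quasisymmetric functions on $\R$, for a single $M$. The set $\cT_M$ is compact, and it is \emph{convex}, because it is defined by linear inequalities. The map is continuous on $\cT_M$, so it has a fixed point.

Section~\ref{sec:gluing} proves the uniform bound and Section~\ref{sec:proofs} proves continuity. For Theorems~\ref{th:A} and~\ref{th:B}, the inputs are classical planar function theory, the Morse lemma, the Schauder--Tychonoff theorem, and the existence of the surfaces that appear in the statements. Theorem~\ref{th:C} also uses a local compactness theorem of Labourie.

\subsection{Earlier work}
The proof in \cite{BDMS} starts with the maps $h$ that conjugate two cocompact Fuchsian groups. These are realized by existence theorems for compact manifolds with convex boundary \cite{EM,La2,Sc1}. A general $h$ is then approximated by such maps, with uniform constants, using earthquakes along laminations invariant under reflection groups. Chen and Schlenker \cite{CS} extended this approach to variable curvature. Schlenker \cite{Sc2} obtained a generalization of Theorem~\ref{th:B} by approximating with metrics on the sphere and applying the Alexandrov--Pogorelov theorem. The fixed point argument removes both the approximation and the realization theorem on which it rests. It gives no uniqueness; for convex cores of convex co-compact manifolds, uniqueness was recently proved by Dular and Schlenker \cite{DS}.

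Several ingredients are not new. The factorization \eqref{eq:factor}, the uniform bound and the continuity statement all appear in \cite{BDMS}, where they serve to pass to the limit. We prove them here from the beginning. For $K=-1$ the uniform bound is Sullivan's theorem \cite{Su,EM}; see \cite{BC,Bi} for other treatments. For closed surfaces, Sullivan's theorem is known to give the existence of quasifuchsian manifolds with prescribed metrics on the boundary of the convex core, because a continuous self-map of Teichm\"uller space with bounded displacement is onto. That finite-dimensional argument is the ancestor of ours. The convexity of $\cT_M$ is classical, and is used in \cite[Ch.~III]{Le} to contract $\cT$. The contribution here is to use this convexity to run the fixed point argument with no group present, together with elementary proofs of the two estimates it needs.

\section{Preliminaries}

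\subsection{Quasisymmetric maps and welding}
For $M\ge1$, let $\cT_M$ be the set of increasing homeomorphisms $w$ of $\R$ such that $w(0)=0$, $w(1)=1$ and
\[
M^{-1}\bigl(w(x)-w(x-t)\bigr)\le w(x+t)-w(x)\le M\bigl(w(x)-w(x-t)\bigr)
\]
for all $x\in\R$ and $t>0$. Then $\cT=\bigcup_M\cT_M$. We view $\cT_M$ inside the Fr\'echet space $C(\R)$, with locally uniform convergence. It is visibly convex.

We use the following classical facts; see \cite{BA}, \cite[Ch.~IV]{Ah} and \cite[Ch.~I]{Le}. The set $\cT_M$ is compact. Composition and inversion are continuous, and they send elements of $\cT_M$ into some $\cT_{M'}$, with $M'$ depending only on $M$. The welding of a quasicircle belongs to $\cT$. We also recall the standard solution of the welding problem.

\begin{lemma}\label{lm:weld}
To each $w\in\cT$ one can assign a normalized quasicircle $C_w$ with $\varphi_{C_w}=w$ so that the following holds. If $w_n\to w$ in some $\cT_M$, then $U^\pm_{C_{w_n}}\to U^\pm_{C_w}$ locally uniformly, and the closures of $\Omega^\pm_{C_{w_n}}$ converge to the closure of $\Omega^\pm_{C_w}$ in the Hausdorff topology.
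\end{lemma}

\begin{proof}
The Beurling--Ahlfors extension \cite{BA},
\[
E_w(x+iy)=\frac1{2y}\int_{x-y}^{x+y}w+\frac{i}{2y}\Bigl(\int_x^{x+y}w-\int_{x-y}^x w\Bigr),\qquad y<0,
\]
is a quasiconformal diffeomorphism of the lower half-plane. It has boundary values $w$, and its dilatation is bounded in terms of $M$. Let $\mu_w$ be its Beltrami coefficient, extended by zero to the upper half-plane. Let $G_w$ be the normalized quasiconformal homeomorphism of $\CP^1$ with coefficient $\mu_w$, and set $C_w=G_w(\RP^1)$. Then $U^+_{C_w}(z)=G_w(z)$ and $U^-_{C_w}(z)=G_w(E_w^{-1}(\bar z))$, so $\varphi_{C_w}=w$.

If $w_n\to w$ in $\cT_M$, the formula shows that $E_{w_n}\to E_w$ in $C^1$ on compact sets. Thus $\mu_{w_n}\to\mu_w$ almost everywhere, with $\sup_n\|\mu_{w_n}\|_\infty<1$. Under these conditions the normalized solutions of the Beltrami equation converge uniformly on $\CP^1$ \cite[\S I.4]{Le}. Both assertions follow.
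\end{proof}

\subsection{Quasi-isometries}
A map $f\colon\HH^2\to\HH^2$ is an \emph{$L$-quasi-isometry} if
\[
L^{-1}d(x,y)-L\le d(f(x),f(y))\le L\,d(x,y)+L\qquad\text{for all }x,y.
\]
By the Morse lemma \cite[Ch.~III.H]{BH}, $f$ extends to a continuous injection $\partial f$ of the circle into itself, hence to a homeomorphism. Moreover, if $c(p,q,s)$ denotes the center of the ideal triangle with vertices $p,q,s$, then
\begin{equation}\label{eq:center}
d\bigl(f(c(p,q,s)),\,c(\partial f(p),\partial f(q),\partial f(s))\bigr)\le L',
\end{equation}
where $L'$ depends only on $L$. Every point is a center, so the image of $f$ is $L'$-dense.

\begin{lemma}\label{lm:qi}
Fix $L$, and let $f$ and $f_n$ be normalized $L$-quasi-isometries.
\begin{enumerate}
\item We have $\partial f\in\cT_M$, with $M$ depending only on $L$.
\item For each $z\in\HH^2$ the sequence $f_n(z)$ is bounded.
\item If $f_n$ converges pointwise to a map $g$, then $g$ is a normalized $L$-quasi-isometry and $\partial f_n\to\partial g$.
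\end{enumerate}
\end{lemma}

\begin{proof}
The centers $c(x-t,x,\infty)$ and $c(x,x+t,\infty)$ are a fixed distance apart, and $c(p,q,\infty)$ has height proportional to $|p-q|$. So (1) follows from \eqref{eq:center}. Applying \eqref{eq:center} to $(0,1,\infty)$ gives (2).

In (3), $g$ is clearly an $L$-quasi-isometry. Let $a$ be any limit point of $(\partial f_n)$ in the compact set $\cT_M$. In the limit, \eqref{eq:center} holds with $g$ and $a$ in place of $f$ and $\partial f$. Letting $q\to p$ gives $\partial g(p)=a(p)$.
\end{proof}

\subsection{Convex sets in $\HH^3$}\label{ssc:convex}
Let $\sA\subset\HH^3$ be closed and convex, with nonempty interior. The nearest point retraction $r\colon\HH^3\to\sA$ is $1$-Lipschitz. Its fiber over $x\in\partial\sA$ is the exponential image of the cone of outward normals at $x$. This cone is convex, nonzero, and contains no line, so its unit vectors form a nonempty connected set.

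We write $\sA_n\to\sA$ if $d(\cdot,\sA_n)\to d(\cdot,\sA)$ locally uniformly. Equivalently, on each ball, the suprema of $d(\cdot,\sA)$ over $\sA_n$ and of $d(\cdot,\sA_n)$ over $\sA$ tend to zero. In this case the retractions converge locally uniformly, and limits of points of $\partial\sA_n$ lie in $\partial\sA$.

The surfaces in Theorems~\ref{th:A}--\ref{th:C} are provided by the following result. A \emph{$K$-surface} is a smooth surface of constant curvature $K$. By the Gauss equation, the product of its principal curvatures is $1+K$.

\begin{theorem}[Thurston, see \cite{EM}; Rosenberg--Spruck {\cite[Theorem 4]{RS}}]\label{th:surfaces}
Let $C\subset\CP^1$ be a Jordan curve. The two surfaces bounding $\CH(C)$ are properly embedded disks whose path metrics are isometric to $\HH^2$. For $K\in(-1,0)$, exactly two properly embedded $K$-surfaces span $C$. They are disks, and together they bound a convex region containing $\CH(C)$.
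\end{theorem}

For $K\in[-1,0)$, fix one side of $C$ and drop the sign, writing $\Omega=\Omega^\pm_C$ and $S=S^\pm_K(C)$. Let $\sH$ be the convex hull of $\CP^1\setminus\Omega$. Then $S$ bounds a closed convex set $\sC\supset\sH$ with nonempty interior and with ideal boundary $\CP^1\setminus\Omega$. For $K=-1$ we have $\sC=\sH$. The path metric $d_S$ is complete, so $(S,d_S)$ is isometric to $\HH^2_K$.

\section{Gluing maps in hyperbolic geometry}\label{sec:gluing}

In this section $K\in[-1,0)$ is fixed, $C$ is any normalized Jordan curve, and $\Omega,S,\sH,\sC$ are as above. We write $U=U^\pm_C$, and $r$ for the retraction onto $\sC$. \emph{All constants depend only on $K$.}

\begin{prop}\label{pr:bound}
Every isometry $\HH^2_K\to S$ extends to a homeomorphism $\HH^2\cup\RP^1\to S\cup C$, and exactly one of these isometries, $V$, is normalized. There is a constant $M_0$ such that $a_C=(\partial V)^{-1}\circ\partial U$ lies in $\cT_{M_0}$.
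\end{prop}

By \eqref{eq:factor}, this shows in particular that $\Phi_{C,K}\in\cT$ whenever $C$ is a quasicircle.

\subsection{Distance to the convex hull}
Define $R\ge0$ by $\tanh^2R=1+K$. For an open round disk $D\subset\CP^1$, let $\beta_D$ be the signed distance to the plane spanned by $\partial D$, taken positive on the side of $D$.

\begin{lemma}\label{lm:R}
If $D\subset\Omega$, then $\beta_D\le R$ on $\sC$. Consequently $d(\cdot,\sH)\le R$ on $\sC$.
\end{lemma}

\begin{proof}
This is clear for $K=-1$, so let $K>-1$. By exhaustion we may assume $\overline D\subset\Omega$. Then $\sC\cap\{\beta_D\ge0\}$ is compact. Suppose that the maximum $t$ of $\beta_D$ on $\sC$ is positive. At a maximum point, $S$ touches the surface $\{\beta_D=t\}$ from its convex side. That surface has both principal curvatures equal to $\tanh t$. Hence $1+K\ge\tanh^2t$, that is, $t\le R$.

If $x\notin\sH$, the support plane of $\sH$ orthogonal to the shortest segment from $x$ to $\sH$ bounds a disk $D\subset\Omega$ with $\beta_D(x)=d(x,\sH)$. This gives the second assertion.
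\end{proof}

\subsection{A quasi-isometry from $\Omega$ to $S$}
We use the model $\HH^3=\C\times(0,\infty)$, with vertical projection $\pi$ to $\C$. Since $\infty\in C$, we have $\Omega\subset\C$. Let $\delta(z)$ be the Euclidean distance from $z\in\C$ to $\C\setminus\Omega$. By the Schwarz lemma and Koebe's one-quarter theorem, the density $\rho$ of the Poincar\'e metric $d_\Omega$ satisfies
\begin{equation}\label{eq:koebe}
\frac1{2\delta}\le\rho\le\frac2\delta .
\end{equation}
The set $\sC$ contains the vertical geodesic over each point of $\C\setminus\Omega$. Therefore
\begin{equation}\label{eq:vertical}
t\,\sinh d\bigl((z,t),\sC\bigr)\le\delta(z)\qquad\text{for all }(z,t)\in\HH^3 .
\end{equation}
Define a shell $Y$ around $\sC$ and a lift $\ell\colon\Omega\to\HH^3$ by
\[
Y=\{y\in\HH^3: 1\le d(y,\sC)\le R+2\},\qquad \ell(z)=\bigl(z,\,e^{-R-1}\delta(z)\bigr).
\]
By \eqref{eq:vertical}, each $(z,t)\in Y$ satisfies $\delta(z)\ge t$. In particular $\pi(Y)\subset\Omega$.

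We also have $\ell(\Omega)\subset Y$. Indeed, if $D$ is the disk of center $z$ and radius $\delta(z)$, then $\beta_D(\ell(z))=R+1$, so $d(\ell(z),\sC)\ge1$ by Lemma~\ref{lm:R}. In the other direction, \eqref{eq:vertical} gives $\sinh d(\ell(z),\sC)\le e^{R+1}<\sinh(R+2)$.

\begin{lemma}\label{lm:sullivan}
There is a constant $N$ such that the map $g=r\circ\ell\colon\Omega\to S$ satisfies
\[
N^{-1}d_\Omega(z,z')-1\le d_S(g(z),g(z'))\le 4e^{R+1}d_\Omega(z,z').
\]
\end{lemma}

\begin{proof}
The function $\delta$ is $1$-Lipschitz. So $\ell$ pulls back the hyperbolic length element to at most $2e^{R+1}|dz|/\delta\le4e^{R+1}\rho\,|dz|$. Since $r$ does not increase lengths and sends $Y$ to $S$, the upper bound follows.

For the lower bound we find $N$ such that
\begin{equation}\label{eq:step}
y,y'\in Y\ \text{ and }\ d_S(r(y),r(y'))\le1\quad\Longrightarrow\quad d_\Omega(\pi(y),\pi(y'))\le N .
\end{equation}
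Join $r(y)$ to $r(y')$ by an arc $\gamma\subset S$ of length at most $1$, and put $Z=Y\cap r^{-1}(\gamma)$. This set is compact, and $r$ maps it onto $\gamma$ with connected fibers (Section~\ref{ssc:convex}). Hence $Z$ is connected. It lies in the ball of radius $m=2R+5$ about $y=(z_0,t_0)$, so each $(z,t)\in Z$ satisfies
\[
|z-z_0|\le e^{m}t_0,\qquad \delta(z)\ge t\ge e^{-m}t_0 .
\]
Tile $\C$ by closed squares of side $e^{-m}t_0/10$. By the first inequality, the number of squares meeting $\pi(Z)$ is at most some $N$ depending only on $m$. By the second, $\delta\ge e^{-m}t_0/2$ on each of these squares, so each has $d_\Omega$-diameter less than $1$ by \eqref{eq:koebe}. As $\pi(Z)$ is connected and contains $\pi(y)$ and $\pi(y')$, this proves \eqref{eq:step}.

Now cut the geodesic of $S$ from $g(z)$ to $g(z')$ into at most $d_S(g(z),g(z'))+1$ arcs of length at most $1$. Choose a point of $Y$ over each division point, taking $\ell(z)$ and $\ell(z')$ at the two ends. Applying \eqref{eq:step} to consecutive points gives the lower bound.
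\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:bound}]
Let $V\colon\HH^2_K\to S$ be any isometry. By Lemma~\ref{lm:sullivan},
\begin{equation}\label{eq:f}
f=V^{-1}\circ r\circ\ell\circ U
\end{equation}
is an $L$-quasi-isometry of $\HH^2$, for a constant $L$.

Suppose $x_n\to p\in\RP^1$. Choose $z_n$ with $f(z_n)$ at bounded distance from $x_n$. Then $z_n\to q=(\partial f)^{-1}(p)$. The points $V(x_n)$ stay at bounded distance from $V(f(z_n))=r(\ell(U(z_n)))$, hence from $\ell(U(z_n))$, and these last points converge to $\partial U(q)$. So $V$ extends continuously, with $\partial V=\partial U\circ(\partial f)^{-1}$. The extension is a continuous bijection of compact spaces, hence a homeomorphism.

The full isometry group of $\HH^2$ acts simply transitively on triples of distinct boundary points, so exactly one choice of $V$ is normalized. For this choice $f$ is normalized and $a_C=\partial f$. Lemma~\ref{lm:qi}(1) provides $M_0$.
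\end{proof}

\section{Proofs of Theorems~\ref{th:A} and~\ref{th:B}}\label{sec:proofs}

\subsection{A surjectivity criterion}

\begin{prop}\label{pr:criterion}
Suppose that two maps $\alpha^+_C,\alpha^-_C\in\cT$ are attached to each normalized quasicircle $C$, in such a way that:
\begin{enumerate}[(i)]
\item all the maps $\alpha^\pm_C$ lie in a single set $\cT_{M_0}$;
\item the maps $w\mapsto\alpha^\pm_{C_w}$ are continuous on each $\cT_M$.
\end{enumerate}
Then every $h\in\cT$ equals $\alpha^-_C\circ\varphi_C\circ(\alpha^+_C)^{-1}$ for some normalized quasicircle $C$.
\end{prop}

\begin{proof}
Choose $M$ so that $b^{-1}\circ h\circ a\in\cT_M$ for all $a,b\in\cT_{M_0}$. Then
\[
w\longmapsto(\alpha^-_{C_w})^{-1}\circ h\circ\alpha^+_{C_w}
\]
is a continuous map of $\cT_M$ to itself. By the Schauder--Tychonoff theorem \cite{Ty}, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Let $w$ be one, and take $C=C_w$. Since $\varphi_C=w$, this curve has the required property.
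\end{proof}

Proposition~\ref{pr:bound} is condition (i) for the maps $a^\pm_C$. To check (ii), let $w_n\to w$ in some $\cT_M$, and fix a side. We use the notation of Section~\ref{sec:gluing} for the curve $C_w$, and add a subscript $n$ for the curve $C_{w_n}$. The isometries $V_n$ and $V$ are the normalized ones.

\begin{prop}\label{pr:cont}
For $K\in[-1,0)$ we have $V_n\to V$ locally uniformly, and $a_{C_{w_n}}\to a_{C_w}$.
\end{prop}

\subsection{Convergence of the convex sets}

\begin{lemma}\label{lm:sets}
We have $\sC_n\to\sC$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:weld}, $\CP^1\setminus\Omega_n$ converges to $\CP^1\setminus\Omega$ in the Hausdorff topology. Taking convex hulls in the projective model gives $\sH_n\to\sH$. This settles the case $K=-1$.

Let $K>-1$ and $k=1+K\in(0,1)$. We use the maximum principle with a penalty term, in the manner of Omori and Yau. Let $(\sA,\sB)$ stand for either $(\sC_n,\sC)$ or $(\sC,\sC_n)$, and put $\phi=d(\cdot,\sB)$. Outside $\sB$ this function is smooth, with $|\nabla\phi|=1$. Its Hessian vanishes on $\nabla\phi$. The other two eigenvalues are the principal curvatures of the level surfaces,
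\[
\mu_j=\frac{\kappa_j+\tau}{1+\kappa_j\tau}\in[\tau,\tau^{-1}],\qquad\tau=\tanh\phi,
\]
where $\kappa_1,\kappa_2>0$ are the principal curvatures of $\partial\sB$ at the nearest point. Put $H=\kappa_1+\kappa_2$. Since $\kappa_1\kappa_2=k$ and $k+\tau^2\le1+k\tau^2$,
\[
\mu_1\mu_2=\frac{k+\tau^2+H\tau}{1+k\tau^2+H\tau}\ \ge\ \frac{k+\tau^2}{1+k\tau^2}.
\]
The last expression equals $k$ at $\tau=0$ and is strictly increasing in $\tau$.

Fix $o\in\HH^3$ and let $\psi=\log\cosh d(o,\cdot)\ge0$. Both $\nabla\psi$ and $\Hess\psi$ have norm at most $1$. Given $\eta>0$, the bounds above are uniform on $\{\phi\ge\eta\}$. So there is $\epsilon\in(0,\eta)$, depending only on $\eta$ and $K$, such that $\chi=\phi-\epsilon\psi$ has the following property on $\{\phi\ge\eta\}$: its gradient is nonzero, and its level surfaces have positive principal curvatures whose product exceeds $k$.

It follows that \emph{$\chi|_{\sA}$ has no local maximum in $\{\phi\ge\eta\}$}. Indeed, such a point would lie on $\partial\sA$, which would touch a level surface of $\chi$ from its convex side. The product of the principal curvatures of $\partial\sA$ would then exceed $k$.

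Let $B$ be any closed ball about $o$ so large that $\epsilon\psi>R+1$ on $\partial B$. For large $n$ we have $|d(\cdot,\sH_n)-d(\cdot,\sH)|\le1$ on $B$. Together with Lemma~\ref{lm:R} and the inclusions $\sH\subset\sC$ and $\sH_n\subset\sC_n$, this gives $\phi\le R+1$ on $\sA\cap B$. Thus $\chi<0$ on $\sA\cap\partial B$. If the maximum of $\chi$ on $\sA\cap B$ were at least $\eta$, it would be a local maximum of the kind just excluded. Therefore
\[
d(\cdot,\sB)\le\eta\,(1+\psi)\quad\text{on }\sA\cap B
\]
for all large $n$, and for both choices of $(\sA,\sB)$. Since $\eta$ is arbitrary and $B$ is arbitrarily large, $\sC_n\to\sC$.
\end{proof}

\subsection{Convergence of the isometries}
The next proof contains a version of Alexandrov's convergence theorem for the intrinsic metrics of convex surfaces. As in \cite{Al,BDMS}, the idea is to push paths off the surface.

\begin{proof}[Proof of Proposition~\ref{pr:cont}]
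It suffices to show that every subsequence has a further subsequence along which the conclusions hold. By Lemmas~\ref{lm:weld} and~\ref{lm:sets}, we have $\ell_n\circ U_n\to\ell\circ U$ and $r_n\to r$ locally uniformly. Let $f_n$ and $f$ be the normalized $L$-quasi-isometries \eqref{eq:f}.

Let $X$ be the connected open set $\HH^3\setminus\sC$, and put $F_n=V_n^{-1}\circ r_n$. On each compact subset of $X$, this map to $\HH^2_K$ is defined for large $n$. Neither $F_n$ nor $V_n$ increases lengths of paths. Fix $z\in\HH^2$. The points $y_n=\ell_n(U_n(z))$ converge in $X$. The points $F_n(y_n)=f_n(z)$ are bounded by Lemma~\ref{lm:qi}(2), and the points $V_n(f_n(z))=r_n(y_n)$ converge. By the Arzel\`a--Ascoli theorem, we may therefore assume that $F_n$ and $V_n$ converge locally uniformly to maps
\[
F\colon X\to\HH^2_K,\qquad V_\infty\colon\HH^2_K\to S .
\]
These maps do not increase lengths, and $V_\infty\circ F=r$ on $X$.

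We claim that $V_\infty$ is an isometry. Fix a point $o$ in the interior of $\sC$. For $x\in S$ and small $s>0$, let $x_s$ be the point at distance $s$ beyond $x$ on the ray from $o$. By convexity $x_s\in X$. Since $d(o,S)>0$, the map $x\mapsto x_s$ multiplies lengths by at most $1+O(s)$. The path $s\mapsto F(x_s)$ is $1$-Lipschitz, so
\[
\overline F(x)=\lim_{s\to0}F(x_s)
\]
exists. This defines a $1$-Lipschitz map $\overline F\colon(S,d_S)\to\HH^2_K$, and $V_\infty(\overline F(x))=\lim r(x_s)=x$. As $V_\infty$ is also $1$-Lipschitz for $d_S$, the map $\overline F$ preserves distances. It is onto because $S$ is itself isometric to $\HH^2_K$. Hence $V_\infty=\overline F^{\,-1}$ is an isometry.

Write $V_\infty=V\circ\sigma$, with $\sigma$ an isometry of $\HH^2$. Then
\[
f_n=F_n\circ\ell_n\circ U_n\longrightarrow V_\infty^{-1}\circ r\circ\ell\circ U=\sigma^{-1}\circ f .
\]
By Lemma~\ref{lm:qi}(3) this limit is normalized. So is $f$, and hence $\sigma$ is the identity. Thus $V_n\to V$, and the same lemma gives $a_{C_{w_n}}=\partial f_n\to\partial f=a_{C_w}$.
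\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:A} and~\ref{th:B}]
Let $K\in[-1,0)$. By Propositions~\ref{pr:bound} and~\ref{pr:cont}, the maps $\alpha^\pm_C=a^\pm_C$ satisfy the hypotheses of Proposition~\ref{pr:criterion}. By \eqref{eq:factor}, its conclusion is that $\Phi_{C,K}=h$.
\end{proof}

\section{The third fundamental form and Theorem~\ref{th:C}}\label{sec:III}

Let $K\in(-1,0)$. The third fundamental form of $S$ is $\III(u,v)=\langle\nabla_u\nu,\nabla_v\nu\rangle$, where $\nu$ is the outward unit normal. By the Gauss and Codazzi equations it has constant curvature $K^*=K/(K+1)$. To control it we need second derivatives, and for these we use the following local result.

\begin{theorem}[Labourie {\cite[Th\'eor\`eme D]{La1}}]\label{th:labourie}
Let $K\in(-1,0)$, and let $V_n\colon\HH^2_K\to\HH^3$ be smooth isometric immersions that converge locally uniformly. Suppose that on each compact set the integrals of their absolute mean curvatures are bounded. Then a subsequence converges smoothly on compact sets.
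\end{theorem}

The next lemma and the idea of its proof come from \cite[\S3]{BDMS}.

\begin{lemma}\label{lm:smooth}
Let $V_n$ be isometries from $\HH^2_K$ onto surfaces $S^\pm_K(C_n)$, where the $C_n$ are arbitrary Jordan curves. If $V_n(z)$ is bounded for some $z$, then a subsequence converges smoothly on compact sets. Consequently, the principal curvatures of all the surfaces $S^\pm_K(C)$ lie in a compact subset of $(0,\infty)$ that depends only on $K$.
\end{lemma}

\begin{proof}
On any such surface $S$, convexity implies that the map $(x,t)\mapsto\exp_x(t\nu)$ is injective for $t>0$. Its Jacobian is
\[
(\cosh t+\kappa_1\sinh t)(\cosh t+\kappa_2\sinh t)\ge t(\kappa_1+\kappa_2).
\]
If $\Delta\subset S$ is an intrinsic disk of radius $m$, the image of $\Delta\times(0,1]$ lies in a ball of radius $m+1$. Hence $\int_\Delta(\kappa_1+\kappa_2)$ is at most twice the volume of that ball. The first assertion now follows from the Arzel\`a--Ascoli theorem and Theorem~\ref{th:labourie}.

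Suppose that a principal curvature tended to infinity along a sequence of points on such surfaces. Moving these points to a fixed point by isometries of $\HH^3$ would contradict the first assertion. The lower bound follows from the upper bound, since $\kappa_1\kappa_2=1+K$.
\end{proof}

Thus $\III$ is uniformly bilipschitz to the induced metric. In particular it is complete, and there is an isometry $W\colon\HH^2_{K^*}\to(S,\III)$. The map $b=V^{-1}\circ W$ is bilipschitz, with a constant depending only on $K$. Hence $W$ extends to the boundary, with $\partial W=\partial V\circ\partial b$, and there is exactly one normalized choice of $W$. Making this choice on each side, set
\[
\Phi^*_{C,K}=(\partial W^-_C)^{-1}\circ\partial W^+_C,\qquad
\alpha^\pm_C=(\partial W^\pm_C)^{-1}\circ\partial U^\pm_C=(\partial b^\pm_C)^{-1}\circ a^\pm_C .
\]
Then $\Phi^*_{C,K}=\alpha^-_C\circ\varphi_C\circ(\alpha^+_C)^{-1}$.

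\begin{proof}[Proof of Theorem~\ref{th:C}]
We check the hypotheses of Proposition~\ref{pr:criterion}. Condition (i) follows from Proposition~\ref{pr:bound} and from Lemma~\ref{lm:qi}(1) applied to $b^\pm_C$.

For (ii), let $w_n\to w$ in some $\cT_M$, and fix a side. By Proposition~\ref{pr:cont} it is enough to show that $\partial b_n\to\partial b$. That proposition also gives $V_n\to V$, and the convergence is smooth by Lemma~\ref{lm:smooth}. So the pullbacks $q_n$ of the third fundamental forms by $V_n$ converge locally uniformly to the pullback $q$ of $\III$ by $V$. All these metrics are uniformly bilipschitz to the hyperbolic metric, so their distance functions also converge locally uniformly.

The maps $b_n\colon\HH^2_{K^*}\to(\HH^2,q_n)$ are normalized isometries, and they are uniformly bilipschitz for the hyperbolic metric. By Lemma~\ref{lm:qi}(2), every subsequence has a further subsequence that converges locally uniformly. The limit is a distance-preserving map $\HH^2_{K^*}\to(\HH^2,q)$, hence an isometry. It is normalized by Lemma~\ref{lm:qi}(3), so it equals $b$. The same lemma gives $\partial b_n\to\partial b$.
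\end{proof}

\end{document}
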